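\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gen}[1]{\langle #1\rangle}

\title[Undecidability of Hurwitz equivalence]
{A Short Proof that Hurwitz Equivalence is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liberman and Teicher that
Hurwitz equivalence is undecidable for $1$-factorizations in
$F_2\oplus F_2$, and for $1$-factorizations and
$\Delta^2$-factorizations in the braid groups $B_n$, $n\geq5$, even
when one of the two factorizations is fixed. The only invariant we use
is the subgroup generated by the factors.
\end{abstract}

\maketitle

\section*{Introduction}

In 2005 Liberman and Teicher \cite{LT} proved that no algorithm decides
whether two factorizations in $B_n$, $n\geq 5$, are Hurwitz equivalent.
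In this paper we give a simpler proof of their theorem.

The question comes from Algebraic Geometry. The braid monodromy of a
plane curve is a factorization of the full twist $\Delta^2$, determined
up to Hurwitz equivalence and a global conjugation, and Kulikov and
Teicher \cite{KT} showed that it determines the smooth isotopy class of
a cuspidal curve. One would therefore like to compare factorizations
effectively. Procedures which succeed in special cases can be found in
\cite{Ito}. To our knowledge, \cite{LT} contains the only earlier proof
that there is no general one.

As in \cite{LT}, we shall reduce the word problem of a finitely
presented group to Hurwitz equivalence in a direct product of two free
groups. We also keep the shape of the factorizations used there: factors
for the generators and the relators, followed by a pair of mutually
inverse factors which records a word $a$. In \cite{LT} this pair
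contains $a^{-1}Ha$, where $H$ is a consequence of the relators that is
not a proper power. The subgroup generated by the factors is then the
same for every $a$, so a finer argument is needed to tell the
factorizations apart. It combs braids to describe a Hurwitz stabilizer,
follows the action of that stabilizer on the factors, and finishes with
the construction of $H$ and the computation of its centralizer
\cite[Lemma 2.3, Theorem 3.5, Lemmas 4.3 and 4.4]{LT}.

Our observation is that all these steps disappear when $H$ is replaced
by a new free letter $t$. Words which represent different elements then
give factorizations which generate different subgroups, so we never have
to examine a braid that carries one factorization to another.

The remaining ingredients are known. The factors for the generators and
the relators generate Mihailova's subgroup \cite{Mih}, and the idea of
passing from membership in that subgroup to conjugacy goes back to
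Miller \cite{Mil}. The lemma on conjugating a pair of inverse factors
appears in Kanev \cite{Kan}; compare \cite[Lemma 6]{Aur} and
\cite[Lemmas 3.3 and 3.4]{LT}. The embedding of $F_2\oplus F_2$ in $B_5$
is due to Makanina \cite{Mak}. We prove what we need of each. Apart from
textbook facts, the only result we quote is the Novikov--Boone theorem.

Chapter 1 fixes the notation, and chapter 2 contains two lemmas on the
Hurwitz action. In chapter 3 we prove the reduction from the word
problem. In chapter 4 we deduce the undecidability theorem, and add as a
supplement that it remains true when a global conjugation is allowed.

\section{Preliminaries}

We write $f^g=g^{-1}fg$, and $A\oplus B$ for the direct product of two
groups. The braid group $B_n$ has the standard generators
$\sigma_1,\dots,\sigma_{n-1}$, its pure subgroup is $PB_n$, and
$\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ is the full twist, which is
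central.

\begin{defn}
A \emph{$g$-factorization} in a group $\Gamma$ is a tuple
$U=(f_1,\dots,f_\ell)$ of elements of $\Gamma$ with $f_1\cdots f_\ell=g$.
The \emph{Hurwitz action} of $B_\ell$ is given by
$$U\sigma_i=(f_1,\dots,f_{i-1},\,f_{i+1},\,f_i^{f_{i+1}},\,
f_{i+2},\dots,f_\ell).$$
We call $U$ and $V$ \emph{Hurwitz equivalent}, and write $U\cong_H V$,
when they lie in one orbit.
\end{defn}

We denote by $\gen U$ the subgroup generated by the factors of $U$, by
$U^g$ the tuple $(f_1^g,\dots,f_\ell^g)$, and by $U\otimes V$ the
concatenation of $U$ and $V$.

We shall use three textbook facts. For the first two see \cite{LS}, and
for the third see \cite{Art}, \cite{Bir}.

\begin{enumerate}
\item[(A)] Let $F_2$ be free on $x,y$, and let $k\geq1$. The elements
$y^{i-1}xy^{1-i}$, $1\leq i\leq k$, together with $y^k$, freely generate
a subgroup of index $k$. A free group of rank at least $2$ has trivial
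center.

\item[(B)] In a free product $G*\gen t$, with $\gen t$ infinite cyclic,
an element which commutes with a nontrivial element of $G$ lies in $G$.
In particular, if $a,b\in G$ and $t^a=t^b$, then $a=b$, since $t$
commutes with $ba^{-1}$.

\item[(C)] $PB_3=\gen{\sigma_1^2,\sigma_2^2}\oplus\gen{\Delta^2}$, and
the first summand is free on $\sigma_1^2,\sigma_2^2$.
\end{enumerate}

\subsection{Decision Problems}
A factorization is given to an algorithm as a list of words in a fixed
finite set of group elements. For $B_n$ and $F_2\oplus F_2$ these are
the standard generators. Our source of undecidability is the following.

\begin{thm}[Novikov \cite{Nov}, Boone \cite{Boo}]\label{NB}
There is a finitely presented group $G$ for which no algorithm decides
whether a given word $a$ in the generators satisfies $a=_G1$.
\end{thm}

\section{Two Properties of the Hurwitz Action}

The first lemma will separate factorizations, and the second will
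connect them.

\begin{lem}\label{subgroup}
If $U\cong_H V$, then $\gen U=\gen V$.
\end{lem}

\begin{proof}
The pairs $(f,g)$ and $(g,f^g)$ generate the same subgroup.
\end{proof}

\begin{lem}\label{pair}
Let $U$ be a factorization in $\Gamma$ and let $g\in\gen U$. Then for
every $h\in\Gamma$,
$$U\otimes(h,h^{-1})\cong_H U\otimes(h,h^{-1})^g.$$
\end{lem}

\begin{proof}
The elements $g$ for which this holds for every $h$ form a subgroup, so
we may assume that $g$ is a factor of $U$. For any $f\in\Gamma$ we have
$$(f,h,h^{-1})\xrightarrow{\ \sigma_1\sigma_2\ }(h,h^{-1},f)
\xrightarrow{\ \sigma_2\sigma_1\ }(f,h^f,(h^f)^{-1}).$$
By the first arrow, a pair of inverse factors slides past any factor, in
either direction, and no factor is altered. Slide the pair until it
stands just after $g$, apply both arrows with $f=g$, and slide the new
pair back to the end.
\end{proof}

\section{The Factorizations $U(a)$}

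In this chapter $\Gamma$ is any group containing $F_2\oplus F_2$, and
$z$ is any central element of $\Gamma$. Let
$$G=\gen{x_1,\dots,x_k\mid r_1,\dots,r_m},\qquad k\geq1,$$
be a finite presentation, and let $F$ be the free group on
$x_1,\dots,x_k$ and one more letter $t$. Using (A), we regard $F$ as a
subgroup of index $k$ in $F_2$. Thus
$F\oplus F\subseteq F_2\oplus F_2\subseteq\Gamma$.

\begin{defn}\label{U}
Let $a$ be a word in $x_1^{\pm1},\dots,x_k^{\pm1}$. Consider the elements
$$d_i=(x_i,x_i),\qquad e_j=(1,r_j),\qquad h_a=(t,t^a)$$
of $F\oplus F$, and put $c=z(d_1\cdots d_k\,e_1\cdots e_m)^{-1}$. We define
$$U(a)=(c,\ d_1,\dots,d_k,\ e_1,\dots,e_m,\ h_a,\ h_a^{-1}).$$
\end{defn}

This is a $z$-factorization. Its factors can be computed from $a$ and
the presentation, as words in $z$ and the four generators of
$F_2\oplus F_2$.

\begin{thm}\label{reduction}
For all words $a$ and $b$, we have $a=_Gb$ if and only if
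$U(a)\cong_H U(b)$.
\end{thm}

\begin{proof}
Suppose that $a=_Gb$, and let $M=\gen{d_1,\dots,d_k,e_1,\dots,e_m}$. For
every word $w$ in the $x_i^{\pm1}$, the group $M$ contains $(w,w)$, and
hence also $e_j^{(w,w)}=(1,r_j^w)$. Since $a^{-1}b$ is a product of
elements $(r_j^w)^{\pm1}$, the element $g=(1,a^{-1}b)$ lies in $M$. Now
$h_a^g=h_b$, so $U(a)\cong_HU(b)$ by Lemma \ref{pair}.

For the converse, define homomorphisms $\alpha,\beta:F\to G*\gen t$ by
$$\alpha(x_i)=\beta(x_i)=x_i,\qquad\alpha(t)=t^a,\qquad\beta(t)=t.$$
The subgroup $E_a=\{(v,w)\in F\oplus F\mid\alpha(v)=\beta(w)\}$ contains
every $d_i$, every $e_j$, and $h_a$. As $z$ is central,
\begin{equation}\label{incl}
\gen{U(a)}\subseteq\gen z E_a.
\end{equation}
If $U(a)\cong_HU(b)$, then Lemma \ref{subgroup} and \eqref{incl} give
$h_b\in z^pE_a$ for some $p\in\mathbb Z$. The central element $z^p$ then
lies in $F\oplus F$, whose center is trivial. So $h_b\in E_a$, which
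says that $t^a=t^b$ in $G*\gen t$. By (B), $a=_Gb$.
\end{proof}

The next theorem allows us to take $\Gamma=B_n$.

\begin{thm}[Makanina \cite{Mak}]\label{embed}
For $n\geq5$, the group $B_n$ contains $F_2\oplus F_2$.
\end{thm}

\begin{proof}
Let $\tau=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$ be the braid in
which the fourth strand goes once around the first three. Both $\tau$
and $\sigma_4^2$ commute with $\sigma_1$ and $\sigma_2$, so substitution
in words defines a homomorphism
$$\iota:F_2\oplus F_2\to PB_n,\qquad
\iota(v,w)=v(\sigma_1^2,\sigma_2^2)\,w(\tau,\sigma_4^2).$$
Keeping only the strands $1,2,3$ is a homomorphism $PB_n\to PB_3$, and
it sends $\iota(v,w)$ to $v(\sigma_1^2,\sigma_2^2)$. Keeping only the
strands $3,4,5$ sends $\iota(v,w)$ to $w(\sigma_1^2,\sigma_2^2)$. Follow
both maps by the projection onto the free summand in (C). We obtain a
homomorphism $\rho:PB_n\to F_2\oplus F_2$ with
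$\rho\circ\iota=\mathrm{id}$, so $\iota$ is injective.
\end{proof}

With $z=1$, Theorem \ref{reduction} thus reduces the word problem of any
finitely presented group to Hurwitz equivalence of $1$-factorizations in
$F_2\oplus F_2$ or in $B_n$, as do \cite[Theorem 4.8 and Corollary
4.11]{LT}.

\section{The Main Results}

We can now prove the undecidability theorem
\cite[Theorems 5.1 and 5.5]{LT}.

\begin{thm}[Liberman--Teicher]\label{main}
Let $\Gamma$ be a group containing $F_2\oplus F_2$, and let $z$ be
central in $\Gamma$. There is a $z$-factorization $u$ such that no
algorithm decides whether a given $z$-factorization is Hurwitz
equivalent to $u$. In particular, the Hurwitz equivalence problem is
undecidable, even with one suitably fixed factorization, for
\begin{enumerate}
\item $1$-factorizations in $F_2\oplus F_2$;
\item $1$-factorizations in $B_n$, for each $n\geq5$;
\item $\Delta^2$-factorizations in $B_n$, for each $n\geq5$.
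\end{enumerate}
\end{thm}

\begin{proof}
Take $G$ from Theorem \ref{NB}, and put $u=U(1)$. By Theorem
\ref{reduction}, an algorithm for equivalence to $u$, applied to $U(a)$,
would decide whether $a=_G1$. This is impossible. The three listed cases
satisfy the hypotheses, the last two by Theorem \ref{embed}.
\end{proof}

The proof of the main theorem is now complete. We end with a supplement.
Write $U\approx V$ if $U\cong_HV^\gamma$ for some $\gamma\in B_n$. This
is the relation which defines the braid monodromy type. It motivates
\cite{LT} but is not treated there, and the same subgroups $E_a$ handle
it.

\begin{thm}\label{conj}
Let $n\geq5$ and $z\in\{1,\Delta^2\}$. There is a $z$-factorization $u$
in $B_n$ such that no algorithm decides whether a given
$z$-factorization $V$ satisfies $V\approx u$.
\end{thm}

\begin{proof}
Let $G$ be the free product of $\mathbb Z$ with the group of Theorem
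\ref{NB}. It has unsolvable word problem and trivial center. Embed
$F_2\oplus F_2$ in $B_n$ by $\iota$, and put $u=U(1)$. The map $\rho$
from the proof of Theorem \ref{embed} kills $z$, because deleting
strands from a full twist leaves a full twist. The subgroup
$\Lambda=\rho^{-1}(F\oplus F)$ has finite index in $B_n$.

We claim that if $U(a)\cong_HU(b)^\gamma$ with $\gamma\in\Lambda$, then
$a=_Gb$. By Lemma \ref{subgroup} and \eqref{incl}, the elements
$d_i^\gamma$ and $h_b^\gamma$ lie in $\gen zE_a$. Applying $\rho$ and
writing $\rho(\gamma)=(v,w)$, we find that $(x_i^v,x_i^w)$ and
$(t^v,t^{bw})$ lie in $E_a$. For $s=\alpha(v)\beta(w)^{-1}$ this means
$$x_i^s=x_i\quad(1\leq i\leq k),\qquad t^{as}=t^b$$
in $G*\gen t$. By (B), $s$ lies in the center of $G$. Hence $s=1$ and
$t^a=t^b$, and the claim follows from (B).

Let $S$ be the set of $a\in G$ with $U(a)\approx u$. It is well defined
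by Theorem \ref{reduction}, and it contains $1$. For each $a\in S$
choose $\gamma_a$ with $U(a)\cong_Hu^{\gamma_a}$. Conjugation commutes
with the Hurwitz action, so $U(a)\cong_HU(b)^{\gamma_b^{-1}\gamma_a}$
for $a,b\in S$. By the claim, distinct elements $a$ of $S$ have distinct
cosets $\gamma_a\Lambda$. Therefore $S$ is finite. Fix words
$a_1=1,a_2,\dots,a_q$ which represent its distinct elements.

Suppose that $V\approx u$ were decidable. Given a word $a$, test whether
$U(a)\approx u$. If not, then $a\neq_G1$. If so, enumerate the
consequences of the relators until some $a_i^{-1}a$ appears; then
$a=_G1$ exactly when $i=1$. This solves the word problem of $G$, a
contradiction.
\end{proof}

\begin{rem}
As in \cite{LT}, the factors are arbitrary braids. Neither theorem
settles the problem restricted to braid monodromy factorizations of
algebraic curves.
\end{rem}

\end{document}
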